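\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Regret}{\mathsf{Regret}}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}

\title{Sharp regret--Hellinger exponents and optimal rates for non-Gaussian empirical Bayes via zeros of the moment generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under Gaussian noise, the regret of empirical Bayes is nearly linear in the squared Hellinger error of the fitted marginal density, and is therefore nearly parametric. We determine what happens for a broad class of light-tailed additive noise distributions on $\R^d$. The answer depends on the complex zeros of the moment generating function of the noise.

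Let $\rho\in[0,\frac12]$ be the relative width, capped at $\frac12$, of the zero-free part of its domain. When the prior may have heavier tails than the noise, a Hellinger error $\eps$ yields regret at most $\eps^{1/(1-\rho)-o(1)}$, and this exponent is sharp. For noise of smoothness $\beta$, the minimax regret is $n^{-\min\{2\beta/(2\beta+d),\,1/(2-2\rho)\}+o(1)}$. When the prior has lighter tails than the noise, the zeros have no effect on the exponent. For infinitely smooth noise, nonparametric maximum likelihood attains these rates.

In particular, nearly parametric regret over subgaussian priors \emph{characterizes} the Gaussian law among subgaussian noise densities. For every other such density, even a known and arbitrarily small perturbation of the Gaussian, the worst-case exponent is at most $\frac12$.
\end{abstract}

\tableofcontents

\section{Introduction}

Empirical Bayes (EB) methods estimate many latent parameters at once by learning their distribution from the data \cite{Rob56}. Much of their appeal comes from a fact about Gaussian noise: the prior can be recovered only at a logarithmic rate, yet the Bayes rule can be learned at almost the parametric rate. This paper asks how much of that fact is due to Gaussianity.

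Let $Y=\theta+Z\in\R^d$, where $\theta\sim G$ is independent of the noise $Z$, whose density $\psi$ is known. The marginal density is $f_G=G*\psi$ and the Bayes rule is $m_G(y)=\E[\theta\mid Y=y]$. Using the rule of another prior $H$ increases the mean squared error by
\[
\Regret(H\|G)=\int|m_H-m_G|^2f_G .
\]
Priors are usually fitted by matching the marginal density. One therefore wants to bound the regret in terms of $\eps=\dH(f_G,f_H)$, where $\dH^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

For standard Gaussian noise, Tweedie's formula $m_G(y)=y+\nabla f_G(y)/f_G(y)$ makes this a question about derivatives. Jiang and Zhang \cite{JZ09} bounded a regularized regret by $O(\eps^2\log^3\frac1\eps)$; see \cite{SG20} for $d>1$. Chen and Wu \cite{CW26} removed the regularization for priors with exponential tails. For compactly supported priors on $\R$ they found the sharp logarithmic factor and showed that the minimax regret is of order $\frac1n(\frac{\log n}{\log\log n})^2$, matching the lower bound of \cite{PW21}. Hundrieser and Manole \cite{HM26} proved that the constrained nonparametric maximum likelihood estimator (NPMLE) attains this rate, and that the NPMLE is optimal for subgaussian priors up to a factor $(\log\log n)^2$. The Gaussian problem is thus well understood.

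Much less is known for other noise. Pensky \cite{Pen97} constructed EB estimators for location families with a prior density and gave upper and lower bounds on their error. Raphan and Simoncelli \cite{RS11} and Torres \cite{Tor26} derived analogues of Tweedie's formula. Chen, Deb and Ignatiadis \cite{CDI26} studied the Gaussian rule applied to approximately normal data. Zeros of the characteristic function are known to affect the different problem of estimating $G$ itself \cite{BG21,GK21}. To our knowledge, neither the sharp regret--Hellinger exponent nor the minimax regret has been determined for a general class of noise.

\paragraph{Main contributions.}
We determine both, up to subpolynomial factors and in every dimension. Put
\[
M(\zeta)=\E e^{\zeta\cdot Z},\qquad D=\operatorname{int}\{s\in\R^d:M(s)<\infty\},
\]
and assume $0\in D$, so that $M$ is holomorphic on $D+i\R^d$. Define
\begin{equation}\label{eq:rho}
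\rho=\inf\Big(\big\{r\in(0,\tfrac12):M\text{ has a zero in }rD+i\R^d\big\}\cup\{\tfrac12\}\Big),
\qquad \gamma=\frac1{2(1-\rho)} .
\end{equation}
\begin{itemize}
\item When the prior may have heavier tails than the noise, the optimal regret--Hellinger inequality is $\Regret(H\|G)\le\eps^{2\gamma-o(1)}$. Every $\gamma\in[\frac12,1]$ occurs. Near-linearity in $\eps^2$ holds exactly when $M$ has no zeros in half of its domain.
\item In the same regime, the minimax regret for noise of smoothness $\beta$ is
\[
n^{-\min\{\frac{2\beta}{2\beta+d},\,\gamma\}+o(1)} .
\]
For priors with lighter tails than the noise, $\gamma$ is replaced by $1$. For $\beta=\infty$, the NPMLE is optimal although it makes no explicit use of the zeros.
\item Among subgaussian noise densities, only the Gaussian permits nearly parametric regret over subgaussian priors. For every other one the worst-case exponent is at most $\frac12$, even when $f_G$ can be estimated at a nearly parametric rate.
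\end{itemize}

\paragraph{Proof ideas.}
The Hellinger distance controls $u=(G-H)*\psi$, whereas the regret is governed by $v=(G-H)*(z\psi)$. In the Fourier domain, $v$ is obtained from $u$ by the multiplier $\nabla M/M$ \cite{RS11,Tor26}. For Gaussian noise this is a differential operator. In general it is nonlocal and has poles. The upper bound has three parts.
\begin{enumerate}
\item Chen and Wu \cite{CW26} combine polynomial approximation with a Bernstein-type inequality. We borrow this idea, but apply it in the frequency domain and to \emph{one factor of a product}. It shows that $v$ is nearly as small as $u$ in unweighted $L_2$, wherever the poles are.
\item A zero-free region gives an approximate Tweedie formula whose kernel decays at an exponential rate set by $\rho$. This limits how much error can travel from regions of high density to regions of low density.
\item For light-tailed priors, $f_G$ is nearly log-concave, and exponential tilting turns the unweighted bound into the weighted one that is needed.
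\end{enumerate}

An example explains the lower bound. Let $Z$ be a standard normal plus a random sign, so that convolution with $\psi$ annihilates $\cos(\pi\theta/2)$. Consider two priors with densities $\eta(2\pm\cos(\pi\theta/2))$ on a long interval, flanked by regions of nearly constant-order density. Deep in this valley the marginals essentially agree, but the Bayes rules differ by a constant. The priors can be told apart only near the edges, where a perturbation of size $\eta$ is hidden by the high density. So the regret is about $\eta$, while the squared Hellinger distance is about $\eta^2$.

\section{Main results}

Write $|\cdot|$ for the Euclidean norm and $\hat\nu(\omega)=\int e^{i\omega\cdot x}\nu(dx)$. A \emph{gauge} is a convex, positively homogeneous function that is positive away from $0$; it need not be symmetric. We call $\psi$ \emph{regular}, with tail index $q\ge1$ and smoothness $\beta\in(d/2,\infty]$, if the following hold.
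\begin{itemize}
\item[(R1)] $\log\psi$ is locally bounded, and $-\log\psi(x)/N(x)^q\to1$ as $|x|\to\infty$ for some gauge $N$.
\item[(R2)] Outside some ball, $\psi$ is infinitely differentiable and each derivative is bounded.
\item[(R3)] $W(\xi):=\int_{|\tau|\le1}|\hat\psi(\xi+\tau)|^2d\tau$ satisfies $-\log W(\xi)/\log|\xi|\to2\beta$ as $|\xi|\to\infty$.
\end{itemize}
Condition (R3) is the usual smoothness condition of deconvolution \cite{Fan91}, averaged so that zeros are allowed. As in \cite{CW26}, for $\alpha,\sigma>0$ we use the prior classes
\[
\G_\alpha(\sigma)=\Big\{G:\int e^{(|\theta|/\sigma)^\alpha}G(d\theta)\le2\Big\},
\]
and $\G_\infty(\sigma)$ denotes the priors supported on $\{|\theta|\le\sigma\}$.

The index $\rho$ is easy to read off. If $d=1$ and $-\log\psi(x)\sim a|x|$, then $\rho=\min\{\frac12,b/a\}$, where $b$ is the distance from the imaginary axis to the zeros of $M$. For lighter tails there is a dichotomy:
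\begin{equation}\label{eq:dich}
\text{if $\E e^{c|Z|^q}<\infty$ for some $c>0$, $q>1$, then}\quad
\rho=\begin{cases}\frac12&\text{if $Z$ is Gaussian},\\0&\text{otherwise}.\end{cases}
\end{equation}
Indeed, here $D=\R^d$, and $t\mapsto M(te)$ is entire of finite order for each $e\in\R^d$. If it has no zeros, it is the exponential of a polynomial by Hadamard's theorem. That polynomial has degree at most two by Marcinkiewicz's theorem \cite{Luk70}.

\subsection{The optimal regret--Hellinger exponent}

\begin{theorem}\label{thm:ub}
Let $\psi$ be regular, let $G\in\G_\alpha(\sigma)$, and let $H$ be a prior with $\dH(f_G,f_H)\le\eps$. The following hold as $\eps\to0$, uniformly in $G$ and $H$.
\begin{enumerate}
\item[(a)] $\Regret(H\|G)\le\eps^{2\gamma-o(1)}$.
\item[(b)] If $\alpha>q$ and $H\in\G_\alpha(\sigma)$, then $\Regret(H\|G)\le\eps^{2-o(1)}$.
\end{enumerate}
\end{theorem}

No regularization is used, and part (a) puts no tail condition on $H$. The matching lower bound does not require regular noise.

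\begin{theorem}\label{thm:lb}
Let $\psi$ be any density with $\E e^{c|Z|^q}<\infty$ for some $c>0$ and $q\ge1$. Fix $\delta>0$. Suppose that $\alpha<q$, or that $\alpha=q$ and $\sigma$ is large enough in terms of $\psi,c,q,\delta$. Then for every small $\eps$ there are $G_\pm\in\G_\alpha(\sigma)$ with $\dH(f_{G_+},f_{G_-})\le\eps$ and
\[
\Regret(G_-\|G_+)\ge\int|m_{G_+}-m_{G_-}|^2\min\{f_{G_+},f_{G_-}\}\ge\eps^{2\gamma+\delta}.
\]
\end{theorem}

\subsection{Statistical consequences}

Given independent $y_1,\dots,y_n\sim f_G$, the minimax regret at a fresh observation is
\[
R_n=\inf_{\hat m}\sup_{G\in\G_\alpha(\sigma)}\E_G\int|\hat m-m_G|^2f_G .
\]
The infimum is over all data-dependent rules. The ratio $2\beta/(2\beta+d)$ is read as $1$ when $\beta=\infty$.

\begin{theorem}[Minimax regret]\label{thm:minimax}
For regular $\psi$ and every $\sigma>0$,
\[
R_n=\begin{cases}
n^{-\min\{\frac{2\beta}{2\beta+d},\ \frac1{2(1-\rho)}\}+o(1)}&\text{if }\alpha<q,\\[3pt]
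n^{-\frac{2\beta}{2\beta+d}+o(1)}&\text{if }q<\alpha\le\infty .
\end{cases}
\]
For $\alpha=q$, the first expression is an upper bound, and its exponent is sharp in the limit $\sigma\to\infty$. All upper bounds are attained by Bayes rules $m_{\hat G}$ of estimated priors.
\end{theorem}

Here are some examples with $d=1$ and $0<p<1$. Factors $n^{o(1)}$ are omitted.
\begin{center}
\begin{tabular}{l|ccc|cc}
noise&$q$&$\beta$&$\rho$&$R_n$ for $\alpha<q$&$R_n$ for $\alpha>q$\\\hline
Gaussian&$2$&$\infty$&$1/2$&$n^{-1}$&$n^{-1}$\\
$(1-p)\mathcal N(0,1)+p\,\mathcal N(0,4)$&$2$&$\infty$&$0$&$n^{-1/2}$&$n^{-1}$\\
$\psi\propto e^{-x^4}$&$4$&$\infty$&$0$&$n^{-1/2}$&$n^{-1}$\\
logistic&$1$&$\infty$&$1/2$&$n^{-1}$&$n^{-1}$\\
logistic $+$ Bernoulli$(p)$&$1$&$\infty$&$|\log\frac p{1-p}|\wedge\frac12$&$n^{-1/(2-2\rho)}$&$n^{-1}$\\
Laplace&$1$&$2$&$1/2$&$n^{-4/5}$&$n^{-4/5}$
\end{tabular}
\end{center}
The fifth row uses $M(\zeta)=\frac{\pi\zeta}{\sin\pi\zeta}(1-p+pe^\zeta)$ and realizes every exponent in $[\frac12,1]$.

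\paragraph{The role of Gaussian noise.}

\begin{corollary}\label{cor:gauss}
Let $\psi$ be a density with $\E e^{c|Z|^2}<\infty$ for some $c>0$, and let $\alpha=2$. If $\psi$ is Gaussian, then $R_n=n^{-1+o(1)}$ for every $\sigma$. Otherwise, for every $\delta>0$ there is $\sigma$ such that $R_n\ge n^{-1/2-\delta}$ for all large $n$.

Moreover, if $\psi$ is any regular non-Gaussian density with $q>1$, and $\alpha<q$, then $R_n=n^{-1/2+o(1)}$ for every $\sigma$, $d$ and $\beta$.
\end{corollary}

\paragraph{Maximum likelihood.}
The estimator behind Theorem~\ref{thm:minimax} is built from pairwise tests and is not practical. For infinitely smooth noise it can be replaced by the NPMLE.

\begin{corollary}\label{cor:npmle}
Let $\psi$ be regular with $\beta=\infty$, and let $\hat G$ maximize $\prod_if_H(y_i)$ over all priors $H$. Then
\[
\sup_{G\in\G_\alpha(\sigma)}\E_G\Regret(\hat G\|G)\le n^{-\gamma+o(1)},
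\]
which is the minimax rate when $\alpha<q$. If $\alpha>q$ and the maximum is taken over $\G_\alpha(\sigma)$, the bound is $n^{-1+o(1)}$, which is again the minimax rate.
\end{corollary}

We do not determine the $n^{o(1)}$ factors, so for Gaussian noise the results of \cite{CW26,HM26} are more precise. The exact exponent for $\alpha=q$ and fixed $\sigma$ is left open in general, as is the case of noise without an exponential moment.

\section{Proof of the regret--Hellinger inequality}\label{sec:ub}

In this section $\psi$ is regular, $\eps$ is small, $L=\log(1/\eps)$ and $V=N^q$. Constants may depend on $\psi,\alpha,\sigma$ and on auxiliary parameters such as $\delta$ and $k$. They do not depend on $\eps$, on the priors, or on the cubes below. We write $X\lessapprox X'$ if $X\le C_\delta\eps^{-\delta}X'$ for every $\delta>0$. For $j\in\mathbb Z^d$, let $Q_j=j+[0,1)^d$, and let $\|\cdot\|_{Q_j}$ be the norm of $L_2(Q_j)$.

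By (R1), for all $\delta>0$ and $A>0$,
\begin{equation}\label{eq:tail}
C^{-1}e^{-(1+\delta)V(x)}\le\psi(x+h)\le Ce^{-(1-\delta)V(x)}\qquad(x\in\R^d,\ |h|\le A).
\end{equation}
In particular, $\psi(x+h)=e^{-V(x)}\eps^{o(1)}$ uniformly over $V(x)\le AL$ and $|h|\le A$.

\subsection{Reduction to a local inequality}

Let $v_H=H*(z\psi)$ and $z_H(y)=v_H(y)/f_H(y)=y-m_H(y)$. If $a\ge1$ and $H(|\theta|\le a)\ge e^{-a^q}$, then
\begin{equation}\label{eq:post}
f_H(y)\ge e^{-C(a+|y|)^q},\qquad|z_H(y)|\le C(a+|y|).
\end{equation}
The first bound follows from \eqref{eq:tail}. For the second, take $t=C'(a+|y|)$ in the inequality $|z_H(y)|\le t+f_H(y)^{-1}\sup_{|z|>t}|z|\psi(z)$.

Given $G$ and $H$, set
\[
f=f_G+f_H,\qquad u=f_G-f_H,\qquad v=v_G-v_H,\qquad\eta_j=\eps^2+\sup_{Q_j}f .
\]
Let $\mathcal J=\{j\in\mathbb Z^d:|j|\le AL^{1/(\alpha\wedge q)}\}$, where $A$ is any sufficiently large constant. The next lemma is a local form of the reduction in \cite{CW26}.

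\begin{lemma}\label{lem:red}
If $G\in\G_\alpha(\sigma)$ and $H(|\theta|\le a)\ge\frac12$ for a constant $a$, then
\[
\Regret(H\|G)\lessapprox\eps^2+\max_{j\in\mathcal J}\min\Big\{\eta_j,\ \frac{\|u\|_{Q_j}^2+\|v\|_{Q_j}^2}{\eta_j}\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:post}, $|z_G(y)|+|z_H(y)|\le C(1+|y|)$. Since $\Prob_G(|Y|>t)\le Ce^{-ct^{\alpha\wedge q}}$, the cubes outside $\mathcal J$ contribute at most $\eps^2$ in total. There are $\lessapprox1$ cubes in $\mathcal J$. On each of them $|z_G|+|z_H|\lessapprox1$, so $Q_j$ contributes $\lessapprox\eta_j$. This suffices if $\sup_{Q_j}f<\eps^2$.

Suppose $\sup_{Q_j}f\ge\eps^2$, and let $x,y\in Q_j$. By \eqref{eq:tail}, $\psi(x-\theta)\lessapprox\psi(y-\theta)$ if $V(x-\theta)\le4L$, and $\psi(x-\theta)\le C\eps^3$ otherwise. Thus $\sup_{Q_j}f\lessapprox\inf_{Q_j}f+\eps^3$, which gives $\eta_j\lessapprox\inf_{Q_j}f$. The second term in the minimum now follows from the identity $(z_G-z_H)f=2v-(z_G+z_H)u$.
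\end{proof}

When $\dH(f_G,f_H)\le\eps$, we have
\begin{equation}\label{eq:u}
\int\frac{u^2}f\le2\eps^2,\qquad\text{and hence}\qquad\|u\|_{Q_j}^2\le2\eps^2\sup_{Q_j}f .
\end{equation}
The main work is the corresponding bound for $v$.

\begin{prop}\label{prop:local}
Let $r=\rho$ in the setting of Theorem~\ref{thm:ub}(a), and $r=\frac12$ in the setting of Theorem~\ref{thm:ub}(b). Then
\[
\|u\|_{Q_j}+\|v\|_{Q_j}\lessapprox\eps\,\eta_j^{\,r}\qquad(j\in\mathcal J).
\]
\end{prop}

\subsection{A Bernstein-type inequality and an approximate Tweedie formula}

\begin{lemma}[Bernstein-type inequality for one factor]\label{lem:bern}
Let $\nu$ be a signed measure and $\phi\in L_2(\R^d)$. For every integer $k\ge2$ and $0<h\le1$,
\[
\|\nu*(z\phi)\|_2\le C_{k,d}\Big(h^{-1}\|\nu*\phi\|_2+h^{k-1}\,\|(1+|z|)^k\phi\|_2\int(1+|x|)^k\,d|\nu|\Big).
\]
\end{lemma}

\begin{lemma}[Approximate Tweedie formula]\label{lem:tweedie}
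Let $q=1$ and $0<r<\rho$. For each small $\eps$ there is an integrable kernel $K:\R^d\to\mathbb C^d$ with $\|z\psi-K*\psi\|_2\le C\eps^2$ such that
\[
\|K*g\|_{Q_j}\lessapprox e^{-rN(j-l)}\|g\|_2
\]
for all $j,l\in\mathbb Z^d$ and all $g\in L_2$ supported in $Q_l$.
\end{lemma}

\subsection{Completing the proof}

Total variation is at most $\dH$. So under the hypotheses of Theorem~\ref{thm:ub}, for every $t>0$,
\begin{equation}\label{eq:Htail}
H(|\theta|>2t)\,\Prob(|Z|\le t)\le\Prob_H(|Y|>t)\le\Prob_G(|Y|>t)+\eps .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The bound on $u$ follows from \eqref{eq:u}, since $f$ is bounded and $r\le\frac12$. For $v$ there are four cases.

\emph{Part (a), $\rho=0$.} Take $t=CL^{1/(\alpha\wedge q)}$, and let $\nu$ be the restriction of $G-H$ to $\{|\theta|\le2t\}$. By \eqref{eq:Htail}, $G-H-\nu$ has total variation $O(\eps)$. Therefore $\|\nu*\psi\|_2\le C\eps$ and $\|v-\nu*(z\psi)\|_2\le C\eps$. Lemma~\ref{lem:bern} with $h=\eps^{1/k}$ gives $\|v\|_2\le C_k\eps^{1-1/k}t^k$. Since $k$ is arbitrary, $\|v\|_2\lessapprox\eps$.

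\emph{Part (a), $\rho>0$ and $q=1$.} We claim that
\begin{equation}\label{eq:harnack}
\sup_{Q_l}f\lessapprox e^{N(j-l)}\eta_j\qquad\text{for all }l .
\end{equation}
This is trivial if $N(j-l)\ge2L$, because $\eta_j\ge\eps^2$. Otherwise, take $x\in Q_l$ and $y\in Q_j$. If $N(x-\theta)\le3L$, then \eqref{eq:tail} and the inequality $N(y-\theta)\le N(j-l)+N(x-\theta)+C$ give $\psi(x-\theta)\lessapprox e^{N(j-l)}\psi(y-\theta)$. For all other $\theta$ we have $\psi(x-\theta)\le C\eps^2$. Integrating against $G+H$ proves \eqref{eq:harnack}.

Fix $0<r_0<r_1<\rho$. By \eqref{eq:u} and \eqref{eq:harnack},
\[
\|u\|_{Q_l}\le C\eps\big(\sup_{Q_l}f\big)^{r_0}\lessapprox\eps\,\eta_j^{r_0}e^{r_0N(j-l)} .
\]
Let $K$ be the kernel of Lemma~\ref{lem:tweedie} for $r_1$. Then $\|v-K*u\|_2\le C\eps^2$, so
\[
\|v\|_{Q_j}\lessapprox\eps^2+\eps\,\eta_j^{r_0}\sum_le^{-(r_1-r_0)N(j-l)}\le C\eps\,\eta_j^{r_0}.
\]
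Since $\eta_j^{r_0}\le\eps^{-2(\rho-r_0)}\eta_j^\rho$, the claim follows by letting $r_0\uparrow\rho$.

\emph{Part (a), $\rho>0$ and $q>1$.} By \eqref{eq:dich}, the noise is Gaussian and $\rho=\frac12$. Thus $v=(\E Z)u-\operatorname{Cov}(Z)\nabla u$, and all derivatives of $u$ are uniformly bounded. We use the interpolation inequality \cite[Chapter 5]{AF03}
\[
\|\nabla u\|_{Q_j}\le C_k\big(h^{-1}\|u\|_{Q_j}+h^{k-1}\|\nabla^ku\|_{Q_j}\big),\qquad0<h\le1 .
\]
Taking $h=\eps^{2/k}$ gives $\|v\|_{Q_j}\le C_k\eps^{1-2/k}\eta_j^{1/2}$ for every $k$.

\emph{Part (b).} We may assume $\alpha<\infty$, by enlarging the class. Here $V(j)\le CL$. Fix $\delta\in(0,1)$, let $g$ be a subgradient of the convex function $V$ at $j$, and put
\[
\ell(x)=\tfrac{1-\delta}2\big(V(j)+g\cdot(x-j)\big)\le\tfrac{1-\delta}2V(x),\qquad s=\tfrac{1-\delta}2\,g .
\]
Then $|s|\le CL^{1-1/q}$. Young's inequality gives, for each $k$,
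\begin{equation}\label{eq:young}
\int(1+|\theta|)^ke^{2|s||\theta|}\,d(G+H)\le4\exp\big(C(2|s|+k)^{\alpha/(\alpha-1)}\big)\lessapprox1 .
\end{equation}
The last step holds because $\alpha>q$ implies $(1-\frac1q)\frac\alpha{\alpha-1}<1$.

Let $\nu=e^{s\cdot\theta}(G-H)$ and $\phi=e^\ell\psi$. Then $\nu*\phi=e^\ell u$ and $\nu*(z\phi)=e^\ell v$. By \eqref{eq:tail}, $\|(1+|z|)^k\phi\|_2\le C$ and $e^{2\ell}\psi\le C$. Together with \eqref{eq:young}, the latter bound gives
\[
e^{2\ell}f=\big(e^{2s\cdot\theta}(G+H)\big)*(e^{2\ell}\psi)\lessapprox1 .
\]
Hence $\|e^\ell u\|_2\lessapprox\eps$ by \eqref{eq:u}. Lemma~\ref{lem:bern}, with $h=\eps^{1/k}$ and $k$ arbitrary, yields $\|e^\ell v\|_2\lessapprox\eps$.

On $Q_j$ we have $\ell\ge\frac{1-\delta}2V(j)-o(L)$. Also $e^{-V(j)}\lessapprox f_G(j)\le\eta_j$, by \eqref{eq:tail}. Therefore $\|v\|_{Q_j}\lessapprox\eps\,e^{\delta V(j)/2}\eta_j^{1/2}$. As $V(j)\le CL$ and $\delta$ is arbitrary, the proof is complete.
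\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By \eqref{eq:Htail} with $t$ a large constant, Lemma~\ref{lem:red} applies. Proposition~\ref{prop:local} then gives
\[
\Regret(H\|G)\lessapprox\eps^2+\sup_{\eta>0}\min\{\eta,\ \eps^2\eta^{2r-1}\}\le2\eps^{1/(1-r)} .\qedhere
\]
\end{proof}

\subsection{Proofs of the two lemmas}

\paragraph{Proof of Lemma~\ref{lem:bern}.}
For complex polynomials $P,Q$ of degree less than $k$,
\begin{equation}\label{eq:poly}
|P(0)Q'(0)|^2\le C_k\int_{-1}^1|P(t)Q(t)|^2dt .
\end{equation}
Indeed, both sides are homogeneous in $P$ and in $Q$. The integral is continuous and positive on the product of the two unit spheres, which is compact.

By homogeneity, assume $\int(1+|x|)^kd|\nu|=\|(1+|z|)^k\phi\|_2=1$. Fix a coordinate vector $e_i$. Let $P_\omega$ and $Q_\omega$ be the Taylor polynomials of degree $k-1$, at $t=0$, of $t\mapsto\hat\nu(\omega+hte_i)$ and $t\mapsto\hat\phi(\omega+hte_i)$. We use $|e^{ix}-\sum_{l<k}(ix)^l/l!|\le|x|^k$ and Plancherel's identity. For $|t|\le1$ they give
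\[
\sup_\omega|P_\omega(t)-\hat\nu(\omega+hte_i)|\le h^k,\qquad
\|Q_\omega(t)-\hat\phi(\omega+hte_i)\|_{L_2(d\omega)}\le Ch^k .
\]
Consequently $\|P_\omega(t)Q_\omega(t)\|_{L_2(d\omega)}\le\|\hat\nu\hat\phi\|_2+Ch^k$. Now $P_\omega(0)Q_\omega'(0)=h\,\hat\nu(\omega)\,\partial_i\hat\phi(\omega)$. Integrating \eqref{eq:poly} over $\omega$ gives
\[
h\|\hat\nu\,\partial_i\hat\phi\|_2\le C(\|\hat\nu\hat\phi\|_2+h^k).
\]
Plancherel's identity and a sum over $i$ finish the proof.\qed

\paragraph{Proof of Lemma~\ref{lem:tweedie}.}
The multiplier $\nabla M/M$ may be huge where $M$ is tiny. We remove those frequencies with an entire cutoff, which preserves the exponential decay of the kernel.

Let $N^*(s)=\sup_{N(x)\le1}s\cdot x$. By \eqref{eq:tail}, $D=\{N^*<1\}$. Fix $r'\in(r,\rho)$. On the tube $\{N^*(\Re\zeta)<r'\}$, the function $M$ is bounded and has no zeros. So for a suitable constant $C_1$, the function $w=\log(C_1/|M|)$ is harmonic there, as a function of $2d$ real variables, and $w\ge1$.

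The convex tube $\mathcal T=\{N^*(\Re\zeta)\le r\}$ is at positive distance from the boundary of the larger one. The Cauchy--Riemann equations and the gradient estimate for positive harmonic functions give, for $\zeta,\zeta'\in\mathcal T$,
\begin{equation}\label{eq:w}
\Big|\frac{\nabla M}M\Big|=|\nabla w|\le C_0w,\qquad\text{and hence}\qquad w(\zeta)\le e^{C_0|\zeta-\zeta'|}w(\zeta').
\end{equation}

By (R3), $\beta>d/2$ and H\"older's inequality on unit balls, $\hat\psi\in L_p$ for some $p\in(1,2)$. Let
\[
S_0=\{\omega:|M(i\omega)|\ge\eps^{8/(2-p)}\},
\]
which is a bounded set, and let $S$ be its $L^{2/3}$-neighborhood. Define
\[
\chi(\zeta)=(2\pi)^{-d/2}\int_Se^{(\zeta-i\xi)\cdot(\zeta-i\xi)/2}\,d\xi,\qquad\Psi=\chi\,\frac{\nabla M}M .
\]
Let $K$ be the function with $\hat K(\omega)=\Psi(i\omega)$.

\emph{Decay.} Every $\xi\in S$ is within $L^{2/3}$ of a point $\omega_0$ with $w(i\omega_0)\le CL$. By \eqref{eq:w}, for $s+i\omega\in\mathcal T$,
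\[
|\Psi(s+i\omega)|\le CLe^{C_0L^{2/3}}\int_Se^{C_0|\omega-\xi|-|\omega-\xi|^2/2}\,d\xi\lessapprox1 .
\]
Since $S$ is bounded, this bound also decays rapidly in $\omega$. We may therefore shift the contour in the inversion formula. It follows that $e^{s\cdot x}K(x)$ is bounded and has Fourier transform $\Psi(s+i\omega)$, uniformly over $N^*(s)\le r$. In particular, $K\in L_1$. By Plancherel's identity,
\[
\|e^{s\cdot y}(K*g)\|_2\lessapprox\|e^{s\cdot x}g\|_2 .
\]
For $g$ supported in $Q_l$ this gives $\|K*g\|_{Q_j}\lessapprox e^{-s\cdot(j-l)}\|g\|_2$. Choose $s$ with $s\cdot(j-l)=rN(j-l)$.

\emph{Approximation.} The Fourier transform of $z\psi-K*\psi$ is $(1-\chi(i\omega))\nabla M(i\omega)$. Here $\chi(i\omega)\in[0,1]$ is the $\mathcal N(\omega,I)$-measure of $S$. On $S_0$ we have $1-\chi\le Ce^{-L^{4/3}/4}\le\eps^2$, so $S_0$ contributes at most $C\eps^4$ to the squared $L_2$ norm. Off $S_0$, \eqref{eq:w} gives
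\[
|\nabla M|^2\le C_0^2w^2|M|^2\le C|M|^{1+p/2}\le C\eps^4|M|^p,
\]
whose integral is also at most $C\eps^4$.\qed

\appendix

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

\paragraph{The parametric bound.}
We first show that, for every $\psi,\alpha,\sigma$, the conclusion holds with lower bound $c\eps^2$. This settles the case $\rho=\frac12$.

Choose $a\ne0$ so small that all priors on $\{0,a\}$ lie in $\G_\alpha(\sigma)$ and $\psi\,\psi(\cdot-a)>0$ on a set of positive measure. Let $G_\pm=(\frac12\pm t)\delta_a+(\frac12\mp t)\delta_0$. Then $\dH^2(f_{G_+},f_{G_-})\le8t^2$, and
\[
m_{G_+}-m_{G_-}=\frac{2ta\,\psi\,\psi(\cdot-a)}{f_{G_+}f_{G_-}} .
\]
Take $t=\eps/3$.

From now on let $\rho<r<\frac12$. We turn a zero of $M$ into a function annihilated by convolution with $\psi$, as in the classical theory of mean-periodic functions \cite{Sch47}. We then hide that function in a valley of the prior.

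\paragraph{An invisible perturbation.}
There is a zero $\zeta$ of $M$ with $s=\Re\zeta\in r_0D$ for some $r_0<r$. Let $\lambda$ be a multi-index of minimal order with $\partial^\lambda M(\zeta)\ne0$, and choose $i$ with $\lambda_i\ge1$. For every multi-index $\lambda'$,
\[
\big((x^{\lambda'}e^{-\zeta\cdot x})*\psi\big)(y)=(-\partial_\zeta)^{\lambda'}\big[e^{-\zeta\cdot y}M(\zeta)\big].
\]
Hence $h(x)=\Re\big[(-1)^{|\lambda|}x^{\lambda-e_i}e^{-\zeta\cdot x}/\partial^\lambda M(\zeta)\big]$ satisfies
\begin{equation}\label{eq:h}
h*\psi=0,\qquad\big((x_ih)*\psi\big)(y)=\Re e^{-\zeta\cdot y}.
\end{equation}
Since $2s\in D$, each of $h^2$, $h^2*\psi$ and $(x_ih)^2*\psi$ is at most $C(1+|y|)^Ce^{-2s\cdot y}$ at the point $y$.

In this appendix, $N$ denotes the following gauge. If $q>1$, let $N(x)=c^{1/q}|x|$, with $c$ as in the theorem. If $q=1$, choose a polytope $P\subset D$ containing $s/r_0$ and a neighborhood of $0$, and let $N(x)=\max_{p\in P}(-p\cdot x)$. In the latter case $-s\cdot x\le r_0N(x)$. In both cases $\E e^{N(-Z)^q}<\infty$, so
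\begin{equation}\label{eq:Ztail}
\Prob(N(-Z)>t)\le Ce^{-t^q}.
\end{equation}
Let $\bar Z=\max\{N(Z),N(-Z)\}$, which is at most $CN(-Z)$. Fix $c_0$ and $A\ge4$ such that, for all $T>0$,
\[
\Prob(\bar Z\le c_0)\ge\tfrac12,\qquad\Prob(\bar Z>(A-1)T)\le Ce^{-4T^q}.
\]
For large $T$, both $h^2$ and $h^2*\psi$ are at most $\Lambda:=e^{2rT^q}$ on $\{N\le T+c_0\}$.

\paragraph{The two priors.}
Fix $\kappa\in(0,1]$ and a point $x_0$ with $N(x_0)=3T$. Put
\[
\Omega=\{N\le T\},\qquad\Omega'=\{T<N\le2AT\},\qquad w=e^{-\kappa T^q},\qquad\eta=we^{-(T-1)^q}\ge e^{-2T^q}.
\]
Define the positive measures
\[
\Gamma_0=\delta_{x_0}+\big(w1_{\Omega'}+2\eta|h|1_\Omega\big)dx,\qquad\Gamma_\pm=\Gamma_0\pm\eta\,h1_\Omega\,dx .
\]
Let $G_\pm$ be $\Gamma_\pm$, normalized and translated by $-x_0$.

Since $\eta\sqrt\Lambda\le w$, the absolutely continuous part of $\Gamma_\pm$ has mass at most $CT^dw$. It lies within distance $C_1T$ of $x_0$, where $C_1$ does not depend on $\kappa$. So $G_\pm\in\G_\alpha(\sigma)$ for large $T$, provided that $\alpha<q$, or that $\alpha=q$ and $(C_1/\sigma)^q<\kappa$.

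The total masses of $\Gamma_\pm$ lie in $[1,2]$. Normalizing leaves the posterior means unchanged and increases the Hellinger distance by at most a factor $2$. Translating affects neither quantity in the theorem. We may therefore work with $\Gamma_\pm$. Write $f_0=\Gamma_0*\psi$, $u=(h1_\Omega)*\psi$ and $f_\pm=f_0\pm\eta u$. Note that $\eta|u|\le f_0/2$.

\paragraph{The Hellinger distance.}
We have $\dH^2(f_+,f_-)\le2\int I$, where $I=\eta^2u^2/f_0\le\eta|u|$ and $0/0=0$. Consider three regions.

\emph{Region $N(y)\le T+c_0$.} By \eqref{eq:h}, $-u=u_1+u_2$, where $u_1=(h1_{\Omega'})*\psi$ and $u_2=(h1_{\{N>2AT\}})*\psi$. By Cauchy--Schwarz,
\[
u_1^2\le\Lambda\,(1_{\Omega'}*\psi)\le\frac{\Lambda f_0}w,\qquad u_2^2\le\Lambda\,\Prob(\bar Z>AT)\le C\Lambda\eta^2 .
\]
Considering which of $|u_1|$ and $|u_2|$ is larger, we get $I\le4\eta^2u_1^2/f_0+2\eta|u_2|\le C\eta^2\Lambda/w$.

\emph{Region $T+c_0<N(y)\le AT$.} Here $y-Z\in\Omega'$ whenever $\bar Z\le c_0$, so $f_0\ge w/2$. Also $u^2\le\Lambda$. Thus $I\le2\eta^2\Lambda/w$.

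\emph{Region $N(y)>AT$.} The integral of $\eta|u|$ over this region is at most
\[
\eta\sqrt\Lambda\,|\Omega|\,\Prob(\bar Z>(A-1)T)\le CT^d\eta^2\sqrt\Lambda .
\]

The first two regions have volume $O(T^d)$. Altogether, for large $T$,
\begin{equation}\label{eq:Hlb}
\dH^2(f_{G_+},f_{G_-})\le CT^d\eta^2\Lambda/w=e^{-(2-2r+\kappa-o(1))T^q}\le e^{-2(1-r)T^q}.
\end{equation}

\paragraph{The Bayes rules.}
Let $B=\{N\le1\}$. By \eqref{eq:Ztail},
\[
\int_Bf_0\le\Prob\big(N(-Z)\ge3T-1\big)+Cw\,\Prob\big(N(-Z)>T-1\big)+C\eta\le C\eta .
\]
Put $b=(x_ih1_\Omega)*\psi$. By \eqref{eq:h}, Cauchy--Schwarz and \eqref{eq:Ztail}, uniformly on $B$,
\[
|u(y)|+|b(y)-\Re e^{-\zeta\cdot y}|\le Ce^{-(T-1)^q/2}.
\]
Let $m_0$ and $m_\pm$ be the $i$th coordinates of the posterior means under $\Gamma_0$ and $\Gamma_\pm$. Since $|m_0|\le CT$, we obtain $\int_B|b-m_0u|\ge c>0$ for large $T$. Where $f_0=0$, we have $b=u=0$. Elsewhere,
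\[
|m_+-m_-|=\frac{2\eta f_0\,|b-m_0u|}{f_+f_-}\ge\frac{2\eta\,|b-m_0u|}{f_0}.
\]
As $\min\{f_+,f_-\}\ge f_0/2$, Cauchy--Schwarz gives
\[
\int_B|m_+-m_-|^2\min\{f_+,f_-\}\ge2\eta^2\,\frac{\big(\int_B|b-m_0u|\big)^2}{\int_Bf_0}\ge c\eta\ge ce^{-(1+\kappa)T^q}.
\]
Choose $T$ so that $e^{-(1-r)T^q}=\eps$. By \eqref{eq:Hlb} the Hellinger distance is at most $\eps$, and the last display is at least $c\eps^{(1+\kappa)/(1-r)}$. Taking $r$ close to $\rho$ and $\kappa$ small proves the theorem.\qed

\paragraph{Consequence for the minimax regret.}
Take $\eps^2=1/(4n)$. The laws of the sample under $G_\pm$ are then within total variation $\frac12$. Under either prior, the loss of a rule is at least its squared error in $L_2(\min\{f_{G_+},f_{G_-}\})$. Le Cam's two-point method \cite[Chapter 2]{Tsy09} gives, for large $n$,
\begin{equation}\label{eq:lecam}
R_n\ge c/n\ \text{ always},\qquad R_n\ge n^{-\gamma-\delta}\ \text{ under the hypotheses of Theorem~\ref{thm:lb}}.
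\end{equation}

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

We return to regular $\psi$, with $V=N^q$ as in (R1). Write $\|\nu\|_{-t}^2=\int|\hat\nu(\omega)|^2(1+|\omega|^2)^{-t}d\omega$.

\begin{lemma}[Local smoothing]\label{lem:smooth}
Let $0<t<\beta$ and $0<\delta<1$. Let $\Psi$ be one of $\psi,z_1\psi,\dots,z_d\psi$. For every complex measure $\nu$ supported in the closure of $Q_l$,
\[
\|\nu*\Psi\|_{Q_j}\le Ce^{-(1-\delta)V(j-l)}\|\nu\|_{-t}.
\]
There is $C_0=C_0(\psi)$ such that, when $|j-l|\ge C_0$, this holds for every $t>0$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty$ equal $1$ on $[-1,1]^d$, and put $\Psi_x=\Psi\,\phi(\cdot-x)$ for $x=j-l$. On $Q_j$ we have $\nu*\Psi=\nu*\Psi_x$. By Plancherel's identity, it suffices to show that $|\hat\Psi_x(\omega)|\le Ce^{-(1-\delta)V(x)}(1+|\omega|)^{-t}$.

For each fixed $x$, $\hat\Psi_x$ is the convolution of $\hat\psi$ with a Schwartz function, so it is $O(|\omega|^{-t})$ by (R3). This handles the finitely many $x$ with $|x|<C_0$. For $|x|\ge C_0$, \eqref{eq:tail} gives $|\hat\Psi_x|\le Ce^{-(1-\delta/2)V(x)}$, while (R2) gives $|\hat\Psi_x(\omega)|\le C_k|x|(1+|\omega|)^{-k}$ for every $k$. Take the geometric mean of these bounds with weights $1-\delta/4$ and $\delta/4$, and let $k$ be large.
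\end{proof}

\subsection{Upper bound}

Combining Theorem~\ref{thm:ub} with a global density estimate would multiply the two exponents. To obtain their minimum, we apply Proposition~\ref{prop:local} separately on each cube and at each density level. We use two published results.
\begin{itemize}
\item \emph{Tests between convex sets} \cite{Bir83}, \cite[Section 16.4]{LC86}. Suppose two convex sets of densities are at Hellinger distance at least $\eps$. Then some test between them, based on $n$ observations, has both error probabilities at most $e^{-n\eps^2/2}$, uniformly over the two sets.
\item \emph{Entropy of measures.} For $t>d/2$, the measures of total variation at most $1$ on a unit cube can be covered by $\exp(C\tau^{-d/t})$ balls of radius $\tau\le1$ in $\|\cdot\|_{-t}$. This is because such measures are bounded in the Besov space $B^0_{1,\infty}$, and the embedding $B^0_{1,\infty}\to B^{-t}_{2,2}$ on a ball has entropy numbers $O(m^{-t/d})$ \cite[Section 3.3]{ET96}.
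\end{itemize}

Let $r=\rho$ if $\alpha\le q$, and $r=\frac12$ if $\alpha>q$. Fix $t\in(d/2,\beta)$, put $b=2t/(2t+d)$, and fix $\delta\in(0,b/4)$. Let $\mathcal J$ be the index set of Lemma~\ref{lem:red} for $\eps=n^{-1/2}$. Put $\eta_*=n^{-1/(2-2r)}\ge1/n$. Consider the levels $\eta=\eta_*,2\eta_*,4\eta_*,\dots$, up to the first that exceeds $\sup\psi$. For each level define
\[
\tau_\eta=(n\eta^{2-2r})^{-b/2}\in[cn^{-1/2},1],\qquad\eps_\eta=n^\delta\eta^{1-r}\tau_\eta .
\]
These satisfy
\begin{equation}\label{eq:levels}
n\eps_\eta^2=n^{2\delta}\tau_\eta^{-d/t},\qquad n^{-1}\le\eps_\eta^2\le Cn^{2\delta}\min\{n^{-b},\eta\}.
\end{equation}

\paragraph{Cells.}
For $j\in\mathcal J$, let $\mathcal A_{j,\eta}=\{G\in\G_\alpha(\sigma):f_G\le\eta\text{ on }Q_j\}$, and write $F_G=(f_G,v_G)$. We claim that $\{F_G:G\in\mathcal A_{j,\eta}\}$ can be covered by $\exp(n^{o(1)}\tau_\eta^{-d/t})$ balls of radius $\eta\tau_\eta$ in $L_2(Q_j)$.

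Split $G$ into its restrictions to the cubes $Q_l$. By \eqref{eq:tail}, those with $V(j-l)>3\log n$ together contribute at most $Cn^{-2}\le\eta\tau_\eta/2$ to $F_G$ on $Q_j$. There are $n^{o(1)}$ other cubes. For each of them, $f_G(j)\le\eta$ forces $G(Q_l)\le n^{o(1)}\eta\,e^{V(j-l)}$. Divide the restriction by this bound and approximate it within $\tau_\eta n^{-o(1)}$ in $\|\cdot\|_{-t}$. The factor $e^{V(j-l)}$ is cancelled, up to $n^{o(1)}$, by the decay in Lemma~\ref{lem:smooth}. The entropy bound now proves the claim.

Each covering ball defines a \emph{cell}: the set of $G\in\mathcal A_{j,\eta}$ for which $F_G$ lies in that ball. Cells are convex, since $G\mapsto F_G$ is linear.

\paragraph{The estimator.}
For each $(j,\eta)$, consider every pair of nonempty cells such that $\dH(f_{G'},f_{H'})>\eps_\eta$ for all $G'$ in the first and all $H'$ in the second. Run the test between them and reject the losing cell. Let $\hat G$ be any member of $\G_\alpha(\sigma)$ that lies in no rejected cell, or $\delta_0$ if there is none.

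By \eqref{eq:levels} and a union bound, with probability at least $1-e^{-n^\delta}$ the true prior $G$ lies in no rejected cell. The complementary event is negligible, because the regret is always $O(1)$ by \eqref{eq:post}.

On the good event, fix $j\in\mathcal J$. Let $\eta$ be the smallest level such that $G,\hat G\in\mathcal A_{j,\eta}$, and choose a cell containing each. Neither cell was rejected, so they were not tested against each other. Hence they contain priors $G'$ and $H'$ with $\dH(f_{G'},f_{H'})\le\eps_\eta$. By \eqref{eq:levels}, $\log(1/\eps_\eta)\asymp\log n$, so Proposition~\ref{prop:local} applies to $G',H'$ on $Q_j$. It gives
\[
\|F_G-F_{\hat G}\|_{Q_j}\le4\eta\tau_\eta+n^{o(1)}\eps_\eta(\eta+\eps_\eta^2)^r\le n^{2\delta+o(1)}\eta\tau_\eta .
\]
Now apply Lemma~\ref{lem:red} with $H=\hat G$ and $\eps=n^{-1/2}$. If $\eta=\eta_*$, the $j$th term is at most $\eta_j\le3\eta_*$. Otherwise $\eta_j\ge\eta/2$, and the term is at most $n^{4\delta+o(1)}\eta\tau_\eta^2$. The quantity $\eta\tau_\eta^2$ is a multiple of a power of $\eta$, so it is largest at one end of the range of levels. Its values at the two ends are $\eta_*$ and $O(n^{-b})$. Therefore
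\[
\sup_{G\in\G_\alpha(\sigma)}\E_G\Regret(\hat G\|G)\le n^{4\delta+o(1)}\max\{n^{-1/(2-2r)},\,n^{-b}\}.
\]
Letting $t\uparrow\beta$ and $\delta\downarrow0$ proves the upper bounds.

\subsection{Lower bound}

In view of \eqref{eq:lecam}, it remains to prove that $R_n\ge n^{-2\beta/(2\beta+d)-o(1)}$ for $\beta<\infty$ and all $\alpha,\sigma$. We use high-frequency perturbations, as in \cite{Fan91}. Placing them at the edge of the support ensures that they move the posterior mean.

Choose $a\in(0,1]$ so that every prior on $[0,a]^d$ lies in $\G_\alpha(\sigma)$. Fix $d/2<t<\beta<t'$ with $\kappa:=3(t'-t)<1$, and an integer $k\ge2t'$. Let $\phi=\partial_1^k\phi_0$, where $0\ne\phi_0\in C_c^\infty((0,1)^d)$ is scaled so that $|\phi|\le\frac12$. For large $J$, put $\ell=\lfloor J^{1-\kappa}\rfloor/J$ and $m=(\ell J)^d$. Consider the priors with densities
\[
a^{-d}\Big(1_{[0,a]^d}(\theta)+\sum_{l\in\{0,\dots,\ell J-1\}^d}c_l\,\phi(J\theta-l)\Big).
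\]
Here $(c_l)$ ranges over a Varshamov--Gilbert code in $\{0,1\}^m$, with at least $2^{m/8}$ words and minimum distance at least $m/8$.

Let $G\ne H$ be two such priors, and put $\mu=G-H$ and $u=\mu*\psi$. Then $\mu$ is supported in $[0,\ell]^d$, and
\[
\|\mu\|_2\asymp\ell^{d/2},\qquad\|\nabla\mu\|_2\le CJ\ell^{d/2},\qquad\mu=J^{-k}\partial_1^k\Phi\quad\text{with }\|\Phi\|_2\le C\ell^{d/2}.
\]
Suppose $g$ has bounded derivatives up to order $k$ on $[0,1]^d$. Leibniz's rule gives $\|g\mu\|_{-k}\le CJ^{-k}\ell^{d/2}$. If $g(0)=0$, then also $\|g\mu\|_2\le C\ell^{1+d/2}$. Put $\Delta=J^{-t'}\ell^{d/2}$. Interpolating between the two norms, and using $t/k\le\frac12$, we get
\begin{equation}\label{eq:mu}
\|\mu\|_{-t}\le CJ^{-t}\ell^{d/2},\qquad\|g\mu\|_{-t}\le C\ell^{1/2}J^{-t}\ell^{d/2}=o(\Delta)\quad\text{if }g(0)=0 .
\end{equation}
Lemma~\ref{lem:smooth}, summed over cubes, gives $\|(g\mu)*\psi\|_2=o(\Delta)$ when $g(0)=0$. By \eqref{eq:tail}, $f_H\ge ce^{-5V(j)/4}$ on $Q_j$. The same lemma with $\delta=\frac14$ then gives
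\begin{equation}\label{eq:chi}
\chi^2(f_G\|f_H)\le C\sum_je^{5V(j)/4}e^{-3V(j)/2}\|\mu\|_{-t}^2\le CJ^{-2t}\ell^d .
\end{equation}

Next we bound $u$ from below. The function $W$ in (R3) is continuous, and it is positive because $\hat\psi$ is analytic. Hence $W(\xi)\ge c(1+|\xi|)^{-2t'}$ for all $\xi$. The bound on $\nabla\mu$ shows that half of the mass of $|\hat\mu|^2$ lies in $\{|\xi|\le CJ\}$. Therefore
\[
c\Delta^2\le\int|\hat\mu|^2W=(2\pi)^d\int_{|\tau|\le1}\|(e^{-i\tau\cdot\theta}\mu)*\psi\|_2^2\,d\tau\le C\|u\|_2^2+o(\Delta^2),
\]
where the last step uses $g=e^{-i\tau\cdot\theta}-1$. Let $B$ be the union of the cubes $Q_j$ with $|j|<C_0$. By the last part of Lemma~\ref{lem:smooth}, $\|u\|_{L_2(B^c)}\le C\|\mu\|_{-k}=o(\Delta)$. So $\|u\|_{L_2(B)}\ge c\Delta$.

On $B$, all the marginal densities lie between two positive constants. The first coordinate of $m_H$ is also at least a positive constant there, since $H$ has density at least $a^{-d}/2$ on $[0,a]^d$. In the identity
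\[
(m_G-m_H)f_G=(\theta\mu)*\psi-m_Hu,
\]
the first term on the right has $L_2$ norm $o(\Delta)$. Consequently $\|m_G-m_H\|_{L_2(B)}\ge c\Delta$.

Take $J=C'n^{1/(2t+d)}$ with $C'$ large. By \eqref{eq:chi}, the Kullback--Leibler divergence between any two of the sample laws is at most $m/100$. Fano's inequality \cite[Chapter 2]{Tsy09} gives $R_n\ge c\Delta^2\ge cJ^{-2t'-\kappa d}$. Letting $t\uparrow\beta$ and $t'\downarrow\beta$ completes the proof.\qed

\section{Proofs of Corollaries~\ref{cor:gauss} and~\ref{cor:npmle}}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Gaussian noise is regular, with $\beta=\infty$ and $\gamma=1$. So Theorem~\ref{thm:minimax} and \eqref{eq:lecam} give the first claim. In the other cases $\gamma=\frac12$ by \eqref{eq:dich}, and the second claim is \eqref{eq:lecam}. The third follows from Theorem~\ref{thm:minimax}, because $\beta>d/2$ implies $2\beta/(2\beta+d)>\frac12$.
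\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:npmle}]
Since $\beta=\infty$, we may take the version of $\psi$ whose derivatives are all bounded. Both estimators satisfy $\prod_if_{\hat G}(y_i)\ge\prod_if_G(y_i)$. We bound their Hellinger error by a standard likelihood argument, as in \cite{Zha09}.

Fix $\delta\in(0,1)$ and put $\eps^2=n^{-1+\delta}$. Let $B$ be a cube of polylogarithmic side that contains the sample with probability at least $1-n^{-4}$. The derivatives of $f_H$ of each order $k$ are bounded uniformly over all priors $H$. By the entropy bound for $C^k$ balls \cite{KT59}, the set $\{f_H:\dH(f_H,f_G)>\eps\}$ contains an $n^{-3}$-net for the supremum norm on $B$ whose log-cardinality is at most $C_k|B|n^{3d/k}$ for every $k$. The net thus has $\exp(n^{o(1)})$ elements.

For an element $g$ of the net, let $U=(g+n^{-3})1_B$. Then $\int\sqrt{Uf_G}\le1-\eps^2/2+1/n$. By Markov's inequality,
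\[
\Prob_G\Big(\prod_i\frac{U(y_i)}{f_G(y_i)}\ge1\Big)\le e^{1-n\eps^2/2}.
\]
A union bound shows that $\dH(f_{\hat G},f_G)\le\eps$ with probability at least $1-2n^{-4}$. On this event, Theorem~\ref{thm:ub} bounds the regret by $\eps^{2\gamma-o(1)}$, or by $\eps^{2-o(1)}$ for the constrained estimator.

For the remaining event, put $Y_*=1+\max_i|y_i|$. For some $i$ we have $f_{\hat G}(y_i)\ge f_G(y_i)\ge e^{-CY_*^q}$. By \eqref{eq:tail}, this forces $\hat G(|\theta|\le a)\ge e^{-a^q}$ with $a=C'Y_*$. Then \eqref{eq:post} gives $\Regret(\hat G\|G)\le CY_*^2$. Since $\E Y_*^4\le Cn$, Cauchy--Schwarz bounds the contribution of this event by $Cn^{-3/2}$. Finally, let $\delta\downarrow0$.
\end{proof}

\begin{thebibliography}{CDI26}

\bibitem[AF03]{AF03} R.~A. Adams and J.~J.~F. Fournier. \emph{Sobolev Spaces}, 2nd ed. Academic Press, 2003.

\bibitem[BG21]{BG21} D.~Belomestny and A.~Goldenshluger. Density deconvolution under general assumptions on the distribution of measurement errors. \emph{Ann. Statist.}, 49, 2021.

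\bibitem[Bir83]{Bir83} L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete}, 65, 1983.

\bibitem[CDI26]{CDI26} J.~Chen, N.~Deb, and N.~Ignatiadis. Normal approximations in nonparametric empirical Bayes. arXiv:2605.31599, 2026.

\bibitem[CW26]{CW26} J.~Chen and Y.~Wu. Sharp regret--Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070, 2026.

\bibitem[ET96]{ET96} D.~E. Edmunds and H.~Triebel. \emph{Function Spaces, Entropy Numbers, Differential Operators}. Cambridge University Press, 1996.

\bibitem[Fan91]{Fan91} J.~Fan. On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.}, 19, 1991.

\bibitem[GK21]{GK21} A.~Goldenshluger and T.~Kim. Density deconvolution with non-standard error distributions: rates of convergence and adaptive estimation. arXiv:2101.02491, 2021.

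\bibitem[HM26]{HM26} S.~Hundrieser and T.~Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109, 2026.

\bibitem[JZ09]{JZ09} W.~Jiang and C.-H. Zhang. General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.}, 37, 2009.

\bibitem[KT59]{KT59} A.~N. Kolmogorov and V.~M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}, 14, 1959.

\bibitem[LC86]{LC86} L.~Le~Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem[Luk70]{Luk70} E.~Lukacs. \emph{Characteristic Functions}, 2nd ed. Griffin, 1970.

\bibitem[Pen97]{Pen97} M.~Pensky. Empirical Bayes estimation of a location parameter. \emph{Statistics \& Decisions}, 15, 1997.

\bibitem[PW21]{PW21} Y.~Polyanskiy and Y.~Wu. Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943, 2021.

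\bibitem[Rob56]{Rob56} H.~Robbins. An empirical Bayes approach to statistics. \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, 1956.

\bibitem[RS11]{RS11} M.~Raphan and E.~P. Simoncelli. Least squares estimation without priors or supervision. \emph{Neural Computation}, 23, 2011.

\bibitem[Sch47]{Sch47} L.~Schwartz. Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques. \emph{Ann. of Math.}, 48, 1947.

\bibitem[SG20]{SG20} S.~Saha and A.~Guntuboyina. On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.}, 48, 2020.

\bibitem[Tor26]{Tor26} S.~Torres. Tweedie calculus. arXiv:2604.14486, 2026.

\bibitem[Tsy09]{Tsy09} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Zha09]{Zha09} C.-H. Zhang. Generalized maximum likelihood estimation of normal mixture densities. \emph{Statist. Sinica}, 19, 2009.

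\end{thebibliography}
\end{document}
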